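# A Single Constant for the Chiral-Odd Jet-Axis Probe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jet axes probe the chiral-odd structure of the nucleon through the time-reversal-odd (T-odd) jet function, which has so far been modeled. We show that at perturbative transverse momentum this function is a calculable coefficient times one constant $\kappa$, the mean sideways displacement of the axis of a transversely polarized quark. The twist-three quark-gluon correlators that prevent such a statement for the Collins function drop out by completeness. Hence $\kappa$ evolves multiplicatively, and it is common to $u,d,\bar u,\bar d$. We compute the complete one-loop coefficient and anomalous dimension for a family of axes. For the winner-take-all (WTA) axis, $d\ln\kappa/d\ln\mu^2=(\alpha_sC_F/2\pi)(3/2-2\ln2)$. The same constant governs all four leading-power chiral-odd asymmetries in deep-inelastic scattering (DIS) and the dijet asymmetry in $e^+e^-$ annihilation. It also fixes the mean displacement between two axes of a narrow jet, which measures transversity in collinear factorization.

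## I. Introduction

Jet axes have become an alternative to tagged hadrons for measuring transverse-momentum-dependent parton distribution functions (TMD PDFs). For the WTA axis, the unpolarized jet function is perturbative at small impact parameter $b$ [1]. Liu and Xing observed that the Collins effect [2] also generates a T-odd jet function [3]. Lai, Liu, Wang and Xing then showed that the two functions together reach all eight leading-twist quark TMD PDFs [4]. References [3,4] anticipated that the T-odd function separates into perturbative and nonperturbative factors. They did not derive its operator product expansion (OPE), and modeled it on the pion Collins function.

The difficulty is that the expansion starts at twist three. For a tagged hadron, the matching and the evolution both involve unknown three-parton fragmentation functions of two variables [5–7]. Energy correlators simplify the final state, but still use nonperturbative functions of an angle [8,9]. The closest earlier result is that of Li, Liu and Shao, who match the transverse charge distribution onto one charge dipole per flavor [10]. They note that three-parton correlators also contribute, and defer them to future work.

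In this work we show that, for an untagged jet axis, the three-parton terms vanish and the OPE closes on one number. Two exact identities underlie this result. We combine them with the power counting of soft and collinear regions that is standard in QCD factorization [11], and the all-order statement has the same status as other results of that method. We do not compute the value of the constant.

Section II derives a composition rule for jet axes. Section III gives the OPE, and Section IV its one-loop coefficient and evolution. Section V applies these results to DIS at small transverse momentum, and Section VI removes the restriction to that region. Section VII treats $e^+e^-$ annihilation, and Section VIII concludes.

## II. Displacement of the jet axis

Let particle $i$ carry a fraction $z_i$ of the large light-cone momentum of the fragmenting quark, and transverse momentum $\mathbf p_i$. Its direction is $\mathbf v_i=\mathbf p_i/z_i$. At small angles, the clustering algorithm repeatedly merges the pair with the smallest

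$$
d_{ij}=\min(z_i^{2p},z_j^{2p})\,|\mathbf v_i-\mathbf v_j|^2 . \tag{1}
$$

Reference [4] uses $p=-1$. The merged object has

$$
z=z_i+z_j,\qquad \mathbf v=w(z_i/z)\,\mathbf v_i+w(z_j/z)\,\mathbf v_j,\qquad w(x)=\frac{x^n}{x^n+(1-x)^n}. \tag{2}
$$

The E-scheme is $n=1$. The axes with $n>1$ are recoil free, and $n\to\infty$ gives the WTA scheme, $w(x)=\theta(x-\tfrac12)$ [12]. We take $n>1$ unless stated otherwise.

Clustering a state $X$ completely leaves one direction $\mathbf V(X)$. We define its displacement from the total momentum by

$$
\mathbf a(X)=\mathbf V(X)-\sum_i\mathbf p_i . \tag{3}
$$

In the notation of Ref. [4], $\mathbf a=-\mathbf k_T$.

Suppose that $X$ consists of narrow, well-separated clusters with total momenta $(z_j,\mathbf k_j)$. Write the momenta inside cluster $j$ as $z_i=z_jz_i'$ and $\mathbf p_i=z_i'\mathbf k_j+\mathbf p_i'$, so that $\mathbf v_i=(\mathbf k_j+\mathbf v_i')/z_j$. This map rescales all internal distances by a common factor and commutes with Eq. (2).

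Merged directions stay in the convex hull of their cluster. At fixed momentum fractions, sufficiently narrow clusters are therefore fully merged before any two of them combine. Cluster $j$ then acts exactly as one particle, with fraction $z_j$ and direction

$$
\mathbf v_j=(\mathbf k_j+\mathbf a_j)/z_j , \tag{4}
$$

where $\mathbf a_j$ is Eq. (3) evaluated on the primed momenta. The axis depends on the interior of a cluster only through $\mathbf a_j$.

For two clusters with momenta $(z,\mathbf k)$ and $(1-z,-\mathbf k)$, this gives

$$
\mathbf a=u(z)\,\mathbf k+\frac{w(z)}{z}\,\mathbf a_1+\frac{w(1-z)}{1-z}\,\mathbf a_2,\qquad u(z)=\frac{w(z)-z}{z(1-z)} . \tag{5}
$$

## III. T-odd jet function at short distances

Let $|q,\mathbf s\rangle$ be the normalized state created by the gauge-invariant collinear quark field, with direction $\hat{\mathbf e}$ and transverse polarization $\mathbf s$. A color average is understood. Define $\mathbf t=\mathbf s\times\hat{\mathbf e}$. In the Trento convention [13], the jet functions of Ref. [4] are given by

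$$
\sum_X|\langle X|q,\mathbf s\rangle|^2\,\delta^{(2)}(\mathbf a-\mathbf a(X))=J(a^2)+\mathbf a\cdot\mathbf t\,J_T(a^2). \tag{6}
$$

The Fourier transform is

$$
\langle e^{i\mathbf b\cdot\mathbf a}\rangle=\tilde J(b)+i\,\mathbf b\cdot\mathbf t\,K(b),\qquad \partial_{b^i}\tilde J_T=-b^iK . \tag{7}
$$

After the usual soft subtraction, $\tilde J$ and $K$ obey the same evolution equations in the renormalization scale $\mu$ and the rapidity scale $\zeta$.

We define $\kappa_q$ as the $\overline{\rm MS}$-renormalized mean displacement,

$$
\sum_X|\langle X|q,\mathbf s\rangle|^2\,\mathbf a(X)=\kappa_q(\mu)\,\mathbf t . \tag{8}
$$

It has the dimension of mass. It has no rapidity divergence, because the bare soft factor is even in $\mathbf b$ and equals one at $\mathbf b=0$. There is no gluon analogue: a transverse vector requires one unit of helicity difference, whereas a gluon allows only zero or two.

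### A. A completeness relation

In light-cone gauge, the collinear quark and gluon fields are canonical on the light front. Their modes with positive light-cone momentum define creation operators $c^\dagger_\alpha$, where $\alpha$ collects species, helicity, color and momentum. Since light-cone momentum is non-negative, $c_\alpha$ annihilates the interacting vacuum. Completeness and the canonical (anti)commutators give

$$
\sum_X\langle0|c_\alpha|X\rangle\langle X|c^\dagger_\beta|0\rangle=\delta_{\alpha\beta},\qquad
\sum_X\langle0|c_\alpha|X\rangle\langle X|c^\dagger_\beta c^\dagger_\gamma|0\rangle=0 . \tag{9}
$$

For the second relation, move $c_\alpha$ to the right. Each remaining term contains $\langle0|c^\dagger|0\rangle=0$. In the same way, any fully inclusive overlap vanishes unless the partons and their helicities agree on the two sides of the cut.

Equation (9) holds for every division of momentum between $\beta$ and $\gamma$. A field with negative momentum annihilates the vacuum, and fragmentation correlators vanish when a parton has zero momentum [14]. The states $X$ include those bound to the Wilson line [15]; the bound remnant has $z=0$ and does not affect $\mathbf V$.

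Completeness is also the basis of the momentum sum rules in Refs. [16,17]. Accardi and Signori find that the T-odd three-parton sum vanishes, but argue for a nonzero T-even one, which acts like a quark mass [17]. By Eq. (9), such a term would have to be a zero mode. Even if it were admitted, it could enter $K$ only with an absorptive coefficient. This requires both an emission and a loop, so none of our one-loop results would change.

### B. The expansion

Take $\Phi=e^{i\mathbf b\cdot\mathbf a}$ and $\lambda=\Lambda_{\rm QCD}b\ll1$. In each contributing region, the quark splits at the scale $1/b$ into $m$ separated directions. Each direction develops into a cluster, and the clusters are connected by soft partons. Soft particles have transverse momenta of order $\Lambda_{\rm QCD}$ and fractions of order $\lambda$ or less.

By Eq. (4), the measurement on the clusters is a function $\Phi_m(\{z_j,\mathbf k_j,\mathbf a_j\})$. Through order $\lambda$,

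$$
\Phi=\Phi_m\big|_{\mathbf a_j=0}+\sum_j\mathbf a_j\cdot\frac{\partial\Phi_m}{\partial\mathbf a_j}\bigg|_{\mathbf a_j=0}+\Phi_{\rm soft}. \tag{10}
$$

The derivative is a distribution, and so includes changes in the clustering order. The term $\Phi_{\rm soft}=O(\lambda)$ describes the energy and recoil carried by soft particles. At this order it does not depend on the interior of any cluster.

A dependence on $\mathbf s$ requires a chirality flip. Massless short-distance amplitudes conserve the chirality of each flavor, and so does the coupling to soft gluons. The flip must therefore occur on a soft quark line or inside a cluster.

*Flip on a soft quark line.* Quark emission has no soft singularity, so this region has weight $\int_0^\lambda dz\sim\lambda$. At order $\lambda$ it can only accompany the first term of Eq. (10). That term is the same for all final states reached from a given hard splitting. The subsequent evolution, including soft-quark emission, therefore cancels between the amplitude and its conjugate by unitarity. Only soft quark fields located at the short-distance vertices survive. They give the local condensate, of order $b^3\langle\bar\psi\psi\rangle\sim\lambda^3$.

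*Flip inside a cluster.* With the first or third term of Eq. (10), each cluster is summed inclusively, and Eq. (9) forbids a flip. This removes in particular the $O(\lambda)$ interference between one parton and two partons in the same direction, which is the source of the three-parton terms for a tagged hadron.

Only the second term of Eq. (10) remains. It is already of order $\lambda$, so everything else is taken at leading power. Each cluster starts from one parton, the soft Wilson lines cancel by unitarity, and the clusters other than $j$ sum to one. Cluster $j$ gives Eq. (8) if it starts from a quark or antiquark, and zero if it starts from a gluon.

By chirality conservation, only a quark or antiquark of the parent flavor inherits transverse polarization. The axis is blind to hadron species, so charge conjugation gives $\kappa_{\bar q}=\kappa_q$. We obtain

$$
\langle\Phi\rangle_{\mathbf s}-\langle\Phi\rangle_{\mathbf s=0}
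=\kappa_q\sum_m\int d\Pi_m\sum_j\mathbf t_j\cdot\frac{\partial\Phi_m}{\partial\mathbf a_j}\bigg|_{\mathbf a_j=0}. \tag{11}
$$

Here $d\Pi_m$ is the perturbative $1\to m$ splitting probability, including virtual corrections. The vector $\mathbf t_j$ is the analogue of $\mathbf t$ for parton $j$, and is linear in $\mathbf t$. The derivation applies to any observable with an expansion of the form (10).

For $\Phi=e^{i\mathbf b\cdot\mathbf a}$, rotational invariance and parity make the right side proportional to $\mathbf b\cdot\mathbf t$. Therefore

$$
\boxed{K_q(b,\mu,\zeta)=C_T(b,\mu,\zeta)\,\kappa_q(\mu)} \tag{12}
$$

with a perturbative, flavor-independent coefficient $C_T=1+O(\alpha_s)$. The corrections are suppressed by powers of $\Lambda_{\rm QCD}b$. We also neglect a quark mass in the hard splitting, which needs an absorptive part and contributes $O(\alpha_s^2m_q)$.

This result has the following properties.

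- *Closed evolution.* Apply Eq. (11) to $\Phi=\mathbf a$ in the region of large transverse momenta. It shows that the ultraviolet divergences of $\kappa_q$ are proportional to $\kappa_q$ itself.

- *Flavor symmetry.* Isospin gives $\kappa_u=\kappa_d=\kappa_{\bar u}=\kappa_{\bar d}\equiv\kappa$. The strange constant $\kappa_s$ differs only through SU(3) breaking.

- *Axis dependence.* The value of $\kappa$ depends on $p$ and $n$. In the E-scheme $\mathbf a(X)=0$ for every state, so $\kappa=0$. This is the Schäfer–Teryaev sum rule [16], and agrees with the E-scheme simulation of Ref. [4].

- *No kinematic zero for $n>1$.* Consider two particles of unequal mass with $S$–$P$ interference. They contribute $\int_{z_-}^{z_+}dz\,(z_+-z)(z-z_-)\,u(z)$ to $\kappa$, up to a factor, where $z_\pm$ are the kinematic endpoints. The parabola is not centered at $1/2$, while $u$ is odd about $1/2$ and positive above it. The integral is therefore nonzero.

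A charge or hadron tag can depend on the interior of a cluster, or on soft quarks, already at order $\lambda^0$. The derivation does not cover such tags, including the jet-charge bins used in Ref. [4].

## IV. T-odd jet function at one loop

We work in $4-2\varepsilon$ dimensions and define

$$
\bar\alpha=\frac{\alpha_sC_F}{2\pi},\qquad L=\ln\frac{\mu^2}{\mu_b^2},\qquad \mu_b=\frac{2e^{-\gamma_E}}{b}.
$$

On the spin space of the quark, $\mathbf t$ is represented by Hermitian matrices $\tau^i$ with $\{\tau^i,\tau^j\}=2\delta^{ij}$. These continue to $2-2\varepsilon$ dimensions without reference to $\gamma_5$. In light-cone gauge, the splitting $q\to q(z,\mathbf k)\,g$ has measure and vertex

$$
\bar\alpha\,\frac{(\mu^2e^{\gamma_E})^\varepsilon}{\pi^{1-\varepsilon}}\,dz\,\frac{d^{2-2\varepsilon}k}{k^2},\qquad
\mathcal M^j=\sqrt{\frac{1-z}{2}}\left(\frac{1+z}{1-z}\,\hat k^j+\frac12[\tau^j,\tau^l]\,\hat k^l\right), \tag{13}
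$$

where $j$ is the gluon polarization.

In the sum over $j$, the cross terms between the two parts of the vertex vanish by antisymmetry. The commutator part squares to $1-2\varepsilon$. Acting on both sides of $\tau^i$, it gives the factor $-1+2\varepsilon$ for $i$ along $\mathbf k$, and $-1-2\varepsilon$ for $i$ perpendicular to $\mathbf k$. Thus

$$
\begin{aligned}
\mathcal M^{j\dagger}\mathcal M^j&=\frac{1+z^2}{1-z}-\varepsilon(1-z),\\
\mathcal M^{j\dagger}\tau^i\mathcal M^j&=\left[\frac{2z}{1-z}\,\delta^{il}+\varepsilon(1-z)(2\hat k^i\hat k^l-\delta^{il})\right]\tau^l .
\end{aligned} \tag{14}
$$

By Eq. (5), the derivative in Eq. (11) is $i\mathbf b\,[w(z)/z]\,e^{iu\,\mathbf b\cdot\mathbf k}$. The transverse integral is

$$
\frac{(\mu^2e^{\gamma_E})^\varepsilon}{\pi^{1-\varepsilon}}\int\frac{d^{2-2\varepsilon}k}{k^2}\,e^{iu\,\mathbf b\cdot\mathbf k}
=\Gamma(-\varepsilon)\left(\frac{\mu^2e^{\gamma_E}u^2b^2}{4}\right)^{\varepsilon}
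=-\frac1\varepsilon-L-\ln u^2+O(\varepsilon). \tag{15}
$$

The tensor $2\hat k^i\hat k^l-\delta^{il}$ has an angular average of order $\varepsilon$. Its integral is thus finite, and the explicit factor of $\varepsilon$ in Eq. (14) removes it.

The virtual graphs and the soft factor are common to $K$ and $\tilde J$. So is the rapidity divergence at $z\to1$, where $w\to1$ and $u\to1$. All of these cancel in the ratio:

$$
\frac{K}{\tilde J}=\kappa_{\rm bare}\left\{1-\bar\alpha\int_0^1dz\left[\frac{2w(z)-1-z^2}{1-z}+\varepsilon(1-z)\right]\left(\frac1\varepsilon+L+\ln u^2\right)\right\}. \tag{16}
$$

The pole is absorbed by $\kappa_{\rm bare}=\kappa(\mu)(1+\bar\alpha\gamma_w/\varepsilon)$. We find

$$
\frac{K}{\tilde J}=\kappa(\mu)\left[1+\bar\alpha\,(c_w-\gamma_wL)\right],\qquad
\frac{d\kappa}{d\ln\mu^2}=\bar\alpha\,\gamma_w\,\kappa , \tag{17}
$$

where, using $w(z)+w(1-z)=1$,

$$
\gamma_w=\frac32-2\int_0^1\frac{dz}{z}\,w(z),\qquad
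c_w=-\frac12-\int_0^1dz\,\frac{2w(z)-1-z^2}{1-z}\,\ln u^2(z). \tag{18}
$$

For the WTA axis, $|u|=1/\max(z,1-z)$. Mapping $z<1/2$ to $1-z$ gives $c_w=-\tfrac12+2\int_{1/2}^1dz\,(3-2/z)\ln z$. Hence

$$
\boxed{\gamma_{\rm WTA}=\frac32-2\ln2\simeq0.114,\qquad c_{\rm WTA}=2\ln^22+3\ln2-\frac72\simeq-0.460 .} \tag{19}
$$

The unpolarized WTA function is known [1]:

$$
\tilde J=1+\bar\alpha\left(\mathcal S+\frac72-\frac{\pi^2}{3}-3\ln2\right),\qquad
\mathcal S=-\frac{L^2}{2}+L\ln\frac{\mu^2}{\zeta}+\frac32L-\frac{\pi^2}{12}. \tag{20}
$$

The term $\mathcal S$ is common to the twist-two quark TMDs. As a check, our Eqs. (14) and (15) reproduce the remaining constant, since $\tfrac12-\int_0^1dz\,\frac{1+z^2}{1-z}\ln u^2=\tfrac72-\tfrac{\pi^2}3-3\ln2$. Multiplying Eqs. (17) and (20) gives

$$
C_T^{\rm WTA}=1+\bar\alpha\left(-\frac{L^2}{2}+L\ln\frac{\mu^2}{\zeta}+2L\ln2+2\ln^22-\frac{5\pi^2}{12}\right). \tag{21}
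$$

With $\beta_0=11-2n_f/3$, the evolution equation has the solution

$$
\kappa(\mu)=\kappa(\mu_0)\left[\frac{\alpha_s(\mu_0)}{\alpha_s(\mu)}\right]^{2C_F\gamma_w/\beta_0}. \tag{22}
$$

For the WTA axis and $n_f=4$, the exponent is $0.036$. At this order, halving $\alpha_s$ changes $\kappa$ by less than 3%.

Equation (18) also quantifies the continuous change of axis suggested in Refs. [3,4]. Raising $n$ moves weight in $w$ from $z<1/2$ to $1-z$, so $\gamma_w$ increases strictly with $n$. It equals $(3-\pi)/2<0$ at $n=2$, and $5/6-4\pi/(9\sqrt3)>0$ at $n=3$. Exactly one axis, with $2<n<3$, has a vanishing one-loop anomalous dimension.

We can check the closure against the full twist-three evolution computed by Ma and Zhang. In Eq. (14) of Ref. [7], the first moment $\hat e_\partial$ of the Collins function obeys

$$
\begin{aligned}
\frac{\partial\hat e_\partial(z)}{\partial\ln\mu^2}={}&\bar\alpha\left[\frac32\,\hat e_\partial(z)+\int\frac{d\xi}{\xi}\,\frac{2\,\hat e_\partial(z/\xi)}{(1-\xi)_+}\right]\\
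&+\frac{\alpha_s}{2\pi}\sum_{A=F,G}\int\frac{d\xi_1d\xi_2}{\xi_1\xi_2}\,\mathcal K_A(\xi_1,\xi_2)\,{\rm Im}\,\hat E_A\!\left(\frac z{\xi_1},\frac z{\xi_2}\right).
\end{aligned} \tag{23}
$$

The $\hat E_A$ are three-parton functions, and the kernels $\mathcal K_A$ do not depend on $z$. The variable $\xi_2$ is the momentum fraction of the system that fragments.

Now require the hadron to be the one along the WTA axis. An ultraviolet emission is clustered last, so the kernels acquire factors $\theta(\xi-\tfrac12)$ and $\theta(\xi_2-\tfrac12)$, as in Ref. [18]. Sum over hadrons and integrate over $z$ at fixed $\xi$, $\xi_1$ and $\xi_2$.

Every state has exactly one such hadron. The three-parton terms therefore become the second sum in Eq. (9) and vanish, while $\hat e_\partial$ becomes a multiple of $\kappa$. The remaining coefficient is

$$
\frac32+\int_{1/2}^1\frac{2\,d\xi}{(1-\xi)_+}=\frac32-2\ln2 ,
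$$

in agreement with Eq. (19).

## V. Azimuthal asymmetries in deep-inelastic scattering

We use the structure functions of Ref. [4], for $P_{J\perp}\ll Q$ and jet radius $R\sim1$, integrated over the jet momentum fraction. For a structure function whose modulation contains $\ell\phi_J$, define the Bessel transform [19]

$$
\hat F(b)=2\pi\int dP_{J\perp}\,P_{J\perp}\,\mathrm J_\ell(bP_{J\perp})\,F .
$$

For a TMD PDF, let $\tilde h^{(r)}=r!\,(-2\partial_{b^2}/M^2)^r\,\tilde h$, with $M$ the nucleon mass. The convolutions of Ref. [4] then become products. With $H$ the DIS hard function, $\hat F_{UU,T}=xH\tilde J\sum_qe_q^2\tilde f_1^q$, where the sum includes antiquarks. For $\Lambda_{\rm QCD}\ll1/b\ll Q$, Eq. (12) gives

$$
\begin{pmatrix}\hat F_{UT}^{\sin(\phi_J+\phi_S)}\\ \hat F_{UU}^{\cos2\phi_J}\\ \hat F_{UL}^{\sin2\phi_J}\\ \hat F_{UT}^{\sin(3\phi_J-\phi_S)}\end{pmatrix}
=xH\,C_T\sum_qe_q^2\,\kappa_q
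\begin{pmatrix}b\,\tilde h_1^q\\ Mb^2\,\tilde h_1^{\perp(1)q}\\ Mb^2\,\tilde h_{1L}^{\perp(1)q}\\ \tfrac14M^2b^3\,\tilde h_{1T}^{\perp(2)q}\end{pmatrix}. \tag{24}
$$

No unknown final-state function remains in any of the four chiral-odd structure functions.

The one-loop matching of transversity is [20]

$$
\tilde h_1=h_1+\bar\alpha\,(\mathcal S\,h_1-L\,P_T\otimes h_1),\qquad P_T(x)=\frac{2x}{(1-x)_+}+\frac32\,\delta(1-x), \tag{25}
$$

where $\otimes$ is the Mellin convolution. Combining it with the standard matching of $\tilde f_1$ [11], we obtain the complete next-to-leading-order asymmetry

$$
\frac{\hat F_{UT}^{\sin(\phi_J+\phi_S)}}{b\,\hat F_{UU,T}}
=\frac{(1+\bar\alpha c_w)\sum_qe_q^2\,\kappa_q\,h_1^q}
{\sum_qe_q^2\left[f_1^q+\bar\alpha\,(1-x)\otimes f_1^q+\frac{\alpha_s}{2\pi}\,x(1-x)\otimes f_1^g\right]}\Bigg|_{\mu=\mu_b}. \tag{26}
$$

The hard function and the Sudakov factors have canceled. The right side contains only twist-two collinear PDFs and the constants $\kappa_q$.

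The logarithms also fix the shape in momentum space. At $P\equiv P_{J\perp}\neq0$, the Fourier transforms are $L\to-1/(\pi P^2)$ and $L^2\to2\ln(P^2/\mu^2)/(\pi P^2)$, and the factor $i\mathbf b$ acts as $-\nabla_P$. The two rapidity scales multiply to $Q^4$. For $\Lambda_{\rm QCD}\ll P\ll Q$, at order $\alpha_s$,

$$
F_{UT}^{\sin(\phi_J+\phi_S)}=\frac{2\bar\alpha}{\pi P^3}\,x\sum_qe_q^2\,\kappa_q\left[\left(2\ln\frac{Q^2}{P^2}-1+\gamma_w\right)h_1^q+P_T\otimes h_1^q\right]. \tag{27}
$$

The corresponding expression for a tagged hadron contains three-parton fragmentation functions at this same order [5].

Since $\kappa_{\bar q}=\kappa_q$, these observables measure $h_+^q=h_1^q+h_1^{\bar q}$. Flavors can be separated by changing the target. If strange transversity is neglected, the neutron-to-proton ratio of the first row of Eq. (24) is $(\tilde h_+^u+4\tilde h_+^d)/(4\tilde h_+^u+\tilde h_+^d)$, in which $\kappa$ cancels.

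## VI. Displacement between two axes of a jet

The same constant can be used without requiring a small jet transverse momentum. Find jets of radius $R\ll1$ in the E-scheme, and recluster each with Eq. (2). Let $\boldsymbol\Delta$ be the jet energy $E_J$ times the angular vector from the first axis to the second. This is Eq. (3) evaluated on the jet constituents. The magnitude of this angle was studied for unpolarized jets in Ref. [21].

Define a polarized version of the semi-inclusive jet function [22] by

$$
\Big\langle\sum_J\delta(z-z_J)\,\boldsymbol\Delta_J\Big\rangle=G_T(z,E_JR,\mu)\,\mathbf t . \tag{28}
$$

This observable has the form (10), with $\lambda=\Lambda_{\rm QCD}/(E_JR)$. Equation (11) therefore applies, and $G_T$ is proportional to $\kappa$.

There are two configurations at one loop. If the quark has fraction $y$ and $k<y(1-y)E_JR$, the partons form one jet, and $\partial\boldsymbol\Delta/\partial\mathbf a_1=w(y)/y$. If the quark forms its own jet, with fraction $z$ and $k>(1-z)E_JR$, the derivative is one. A separate gluon jet does not contribute. With $L_R=\ln[\mu^2/(E_JR)^2]$, Eqs. (13) and (14) give the correction

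$$
\bar\alpha\kappa\,\frac{e^{\varepsilon(\gamma_E+L_R)}}{\varepsilon\,\Gamma(1-\varepsilon)}
\left[\frac{2z}{(1-z)^{1+2\varepsilon}}-\delta(1-z)\int_0^1dy\,\frac{2w(y)\,y^{-2\varepsilon}}{(1-y)^{1+2\varepsilon}}\right]. \tag{29}
$$

The double poles cancel, leaving $\bar\alpha\kappa\,[P_T(z)-\gamma_w\delta(1-z)]/\varepsilon$. The second term is removed by the renormalization of $\kappa$ found in Section IV. The first is the ultraviolet pole of a twist-two transversity operator. The result is

$$
G_T=\kappa(\mu)\left\{\delta(1-z)+\bar\alpha\left[L_RP_T(z)-4z\left(\frac{\ln(1-z)}{1-z}\right)_++(d_w-\gamma_wL_R)\,\delta(1-z)\right]\right\}, \tag{30}
$$

with

$$
d_w=4\int_0^1dy\,\frac{w(y)\ln y+[w(y)-1]\ln(1-y)}{1-y},\qquad d_{\rm WTA}=4\ln^22-\frac{\pi^2}{3}. \tag{31}
$$

At fixed $E_J$ it obeys $dG_T/d\ln\mu^2=\bar\alpha\,P_T\otimes G_T$, which resums the logarithms of $R$.

As a check, formally set $w(y)=y$. The two configurations then have equal derivatives, so the correction must integrate to zero over $z$ at fixed parent energy $E_J/z$. The scale logarithm cancels because $\int_0^1P_T\,dz=-\tfrac12=\gamma_w$. The $z$ dependence of $L_R$, the plus distribution and $d_w$ contribute $2\pi^2/3-4$, $-4$ and $8-2\pi^2/3$, which sum to zero.

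The function $G_T$ replaces the transversity fragmentation function in collinear factorization [23]. For example, consider jets in the Breit frame of DIS [24], integrated over their transverse momentum. At leading order in the hard scattering,

$$
\big\langle|\boldsymbol\Delta|\sin(\phi_\Delta+\phi_S)\big\rangle
=|\mathbf S_\perp|\,\epsilon\;\frac{\sum_qe_q^2\,h_1^q(x,Q)\,G_T^q(z,E_JR,Q)}{\sum_qe_q^2\,f_1^q(x,Q)\,G_U(z,E_JR,Q)} . \tag{32}
$$

Here $\epsilon$ is the photon polarization parameter of Ref. [4], and $G_U$ is the unpolarized semi-inclusive jet function. The power corrections are in $R$ and $\Lambda_{\rm QCD}/(E_JR)$. This measurement requires neither a TMD PDF nor a hadron fragmentation function.

## VII. Back-to-back jets in $e^+e^-$ annihilation

For one-photon annihilation, the dijet distribution is proportional to $(1+\cos^2\theta)F_U+\sin^2\theta\cos2\phi_1\,F_T$ [3,4]. In the convention of Ref. [25], $F_T$ is the convolution of two T-odd functions with weight $2(\hat{\mathbf q}_T\cdot\mathbf a_1)(\hat{\mathbf q}_T\cdot\mathbf a_2)-\mathbf a_1\cdot\mathbf a_2$.

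The Bessel transforms with $\ell=0$ and $\ell=2$ are $\hat F_U\propto\sum_qe_q^2\tilde J^2$ and $\hat F_T\propto b^2\sum_qe_q^2K_q^2$, with the same hard factor. For light-quark events, Eq. (17) gives

$$
\frac{\hat F_T}{b^2\hat F_U}=\frac{5\kappa^2(\mu_b)+\kappa_s^2(\mu_b)}{6}\,(1+2\bar\alpha c_w). \tag{33}
$$

For the WTA axis, this ratio should be nearly flat in $b$ for $\Lambda_{\rm QCD}\ll1/b\ll\sqrt s$. Its height gives $|\kappa|$, up to SU(3) breaking in a term of weight $1/6$. Equations (26), (27) and (32) then have no free final-state parameter apart from an overall sign.

## VIII. Summary and outlook

We have derived the leading short-distance expansion of the T-odd jet function. The axis sees a narrow cluster only through one displacement vector, and completeness removes the three-parton correlators. One multiplicatively renormalized constant remains. We obtained its one-loop anomalous dimension and the complete one-loop coefficients in both TMD and collinear factorization.

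The constant $\kappa$ must be measured, and its size will decide how precise the method can be. At $b\sim1/\Lambda_{\rm QCD}$ the T-odd jet function is still an unknown function, for which Eq. (12) supplies the short-distance limit. Because $\gamma_{\rm WTA}$ is accidentally small, the two-loop anomalous dimension may be numerically comparable. By Eq. (11), it can be computed from leading-power splitting amplitudes alone.
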